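# Fluctuation relations beyond the differential fluctuation theorem for arbitrary initial states

Claude

*Autonomous unpublished manuscript*

**Abstract.** The differential fluctuation theorem and the generalized Jarzynski equality extend the second law to arbitrary initial states. They permit all of the nonequilibrium free energy of such a state to be converted into work. Here we prove stronger relations for Brownian particles with inertia, valid for every driving force and every duration. With fast phase-space rearrangements allowed, reversible conversion is possible if and only if the surprisal of the initial state contains an independent gamma-distributed term, like that of a Maxwellian velocity. Uniform and microcanonical states fail this condition. With one degree of freedom they lose at least $0.108\,k_BT$. With $d$ degrees of freedom their least possible loss is $[\frac12\ln(\pi d)-1+o(1)]\,k_BT$. These limits cannot be derived from the differential fluctuation theorem.

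---

Fluctuation theorems describe how the second law operates in systems small enough for thermal noise to matter. The Jarzynski equality [1] and the Crooks relation [2] constrain the work done on a system that starts in equilibrium. The integral theorem for entropy production [3] removes that requirement on the initial state.

The differential fluctuation theorem (DFT) [4,5] resolves the end points of each trajectory and contains these relations. It also yields a generalized Jarzynski equality (GJE) for arbitrary initial states [6]. Hoang *et al.* [7] confirmed both with a levitated nanosphere whose position and velocity were tracked. Their initial states included a uniform rectangle in phase space and a microcanonical shell. On averaging, the GJE bounds the extractable work by the nonequilibrium free energy [8–10]. The usual protocol for reaching this bound starts with a quench to a Hamiltonian for which the initial state is canonical. Mechanical forces cannot perform that quench in general, because they leave the kinetic energy function fixed.

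Existing refinements do not determine what this restriction costs. Finite-time bounds [11,12] vanish for slow driving. Wilming *et al.* [13] found the penalty for a restricted set of Hamiltonians when every contact with the bath thermalizes the system completely, which excludes control during relaxation. Kolchinsky and Wolpert [14] treated continuous driving subject to symmetry, modularity or coarse-graining constraints, whereas the potentials considered here are arbitrary. A duration-independent limit was recently obtained for a different task, cooling in a harmonic trap [15].

In this work, we derive fluctuation relations for arbitrary initial states that are strictly stronger than the consequences of the DFT. They identify exactly which states can be used reversibly, and they give the asymptotically exact loss for the uniform states. The results are analytical, with proofs in the Supplemental Material.

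We consider $d$ degrees of freedom with a common damping rate $\gamma$, in units where the mass and $k_BT$ equal one:

$$\dot x=v,\qquad \dot v=f(x,t)-\gamma v+\sqrt{2\gamma}\,\xi(t).\tag{1}$$

Here $\xi$ is unit white noise and $f=-\nabla_xU(x,t)$. The potential may be anharmonic and may couple all coordinates. The initial phase-space density $\rho_0$ is any density bounded by some Gaussian, which includes all bounded densities of bounded support.

A protocol may also contain instantaneous *rearrangements*, meaning one-to-one, volume-preserving maps of the occupied phase space. They exchange no heat, and their energy change counts as work. They idealize fast potential pulses, which can approximate any rearranged density under Hamiltonian dynamics [16]. Our lower bounds on dissipation hold with or without them.

For trajectories from phase-space point $a$ to $b$ with work $W$, the DFT reads

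$$P_R(-W,b^*\to a^*)=e^{-(W-\Delta F)}P_F(W,a\to b),\tag{2}$$

where the asterisk reverses velocities. Let $\rho_i^{\rm eq}$ and $\rho_f^{\rm eq}$ be the equilibrium states of the initial and final potentials. For trajectories started from $\rho_0$, the entropy production, including the final relaxation, is

$$\sigma=W-\Delta F+\ln[\rho_0(a)/\rho_i^{\rm eq}(a)].\tag{3}$$

Its mean is the free energy lost. The GJE gives $\langle e^{-\sigma}\rangle\le1$, and hence

$$\langle e^{-s\sigma}\rangle\le1\quad(0<s<1),\qquad\langle\sigma\rangle\ge0.\tag{4}$$

For every positive $\rho_0$ there are distributions that obey Eq. (2) and have $\sigma\equiv0$. The DFT alone therefore cannot improve Eq. (4).

The improvement depends on the distribution of the surprisal $S=-\ln\rho_0(a)$. Let $G_k$ denote an independent gamma variable of shape $k$ and unit scale. Let $p$ be the density of $Y=S+G_1$, with Shannon and Rényi entropies

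$$h=-\int p\ln p\,\mathrm dy,\qquad h_s=\frac{1+s}{s}\ln\int p^{1/(1+s)}\,\mathrm dy.\tag{5}$$

Related measures of the spread of surprisal appear in Refs. [17,18]. A state that is uniform on any region has $h=1$ and $h_s\le\ln4$.

Call a state *Maxwellian* if it has the form $M(v)n(x)$, with $M$ the Maxwell density. Its surprisal is $G_{d/2}$ plus an independent term. We measure the departure from this form by

$$\mathcal D=\sup_\chi\,\langle\chi(Y)\rangle.\tag{6}$$

The supremum is over smooth $\chi$ with $|\chi|\le1$, $|\chi'|\le1$ and $\langle\chi(y+G_{d/2+1})\rangle\le0$ for all $y$. Then $\mathcal D=0$ exactly when $S$ is distributed as $G_{d/2}$ plus an independent variable.

Our first result holds for every protocol, every duration and every $0<s<1$:

$$\boxed{\ \langle e^{-s\sigma}\rangle\le e^{-s(1-s)\Phi_s},\qquad\Phi_s=\max\Big\{\frac{\mathcal D^2}{6+2\sqrt d},\ \frac12\ln\frac{sd}{2}-h_s\Big\}.\ }\tag{7}$$

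The right side depends only on the initial state. Let $\sigma_{\min}$ be the infimum of $\langle\sigma\rangle$ over all protocols and final potentials. Jensen's inequality and $s\to0$ give $\sigma_{\min}\ge\mathcal D^2/(6+2\sqrt d)$. Conversely, if $\mathcal D=0$, one rearrangement makes $|\sigma|$ arbitrarily small on every trajectory. Thus

$$\sigma_{\min}=0\iff S\text{ is distributed as }G_{d/2}\text{ plus an independent variable.}\tag{8}$$

All Gaussian states meet this condition, since their surprisal is $G_d$ plus a constant. No uniform state meets it.

Our second result is an explicit second law. Define $\Lambda(c)=c-1-\ln c$ for $c\le1$ and $\Lambda(c)=0$ for $c>1$. Every protocol obeys

$$\boxed{\ \langle\sigma\rangle\ge\frac{d+2}{2d}\,\Lambda\!\Big(\frac{2e^{2h-2}}{d+2}\Big).\ }\tag{9}$$

For uniform states, this bound and an explicit protocol give

$$\frac{d+2}{2d}\ln\Big(1+\frac d2\Big)-\frac12\le\sigma_{\min}\le\ln\Gamma\Big(1+\frac d2\Big)+\frac d2-\frac d2\ln\Big(1+\frac d2\Big).\tag{10}$$

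Table I lists the values. The case $d=1$ applies to the rectangle and the shell of Ref. [7], provided that the driven axis stays decoupled from the others.

| $d$ | 1 | 2 | 3 | large |
|---|---|---|---|---|
| Bound from the DFT | 0 | 0 | 0 | 0 |
| Present lower bound | 0.108 | 0.193 | 0.263 | $\frac12\ln(\pi d)-1+o(1)$ |
| Attainable | 0.177 | 0.307 | 0.411 | $\frac12\ln(\pi d)-1+o(1)$ |

TABLE I. Free energy lost, in units of $k_BT$, from a state uniform on a phase-space region. The entries follow from Eqs. (10) and (12).

Our third result makes the bound exact for many degrees of freedom. There is a sequence $\eta_d\to0$, independent of the state and the protocol, such that

$$\langle\sigma\rangle\ge\frac12\Lambda\!\Big(\frac{e^{2h}}{\pi ed}\Big)-\eta_d.\tag{11}$$

For states whose surprisal lies in an interval of length $o(\sqrt d)$, this bound is attained:

$$\boxed{\ \sigma_{\min}=\tfrac12\ln(\pi d)-h+o(1).\ }\tag{12}$$

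Consider, for example, an ideal gas in a box, distributed uniformly over energies below $1+d/2$. Simple relaxation loses the amount on the right of Eq. (10). No driving can recover more than $o(1)$ of it.

The loss is not an effect of rare trajectories. For uniform states and $0<\epsilon<1/2$, Eq. (7) with $s=\epsilon$ and Markov's inequality give

$$\mathrm{Prob}\big[\sigma\le(\tfrac12-\epsilon)\ln d\big]\le2\,d^{-\epsilon^2/2}.\tag{13}$$

The mechanism is the following. Forces preserve phase-space volume, so only the bath can change the distribution of the surprisal. If that distribution is too narrow, no arrangement of the state is Maxwellian, and the entropy production rate stays above a positive floor. Slow driving therefore does not help. Fast driving does not help either, because the same rate limits how quickly the distribution can broaden.

Equation (8) also shows how to remove the loss. Adjoining $j$ equilibrium harmonic oscillators with the same damping adds $G_j$ to the surprisal and raises the required shape to $(d+j)/2$. So $j=d$ oscillators suffice for any state. For a uniform state, comparing variances shows that fewer do not.

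In summary, the joint statistics of work and phase-space end points obey universal constraints beyond the DFT, and these persist for arbitrarily long protocols. They can be examined with forward trajectories alone, selected by initial condition as in Ref. [7]. Two questions remain open. We have only bracketed $\sigma_{\min}$ at finite $d$. Also, attainability for general states uses ideal rearrangements, and we have not shown that finite pulses reproduce their work cost.

## Supplemental Material

### Relation between the present bounds and the differential fluctuation theorem

Integrating Eq. (2) over $W$, $b$, and $a$ in the support of $\rho_0$ gives $\langle e^{-\sigma}\rangle\le1$. Equation (4) follows by Jensen's inequality. For any positive $\rho_0$, set $W_0(a)=\Delta F+\ln[\rho_i^{\rm eq}(a)/\rho_0(a)]$ and

$$P_F(W,a\to b)=\rho_i^{\rm eq}(a)\rho_f^{\rm eq}(b)\,\delta(W-W_0),\qquad P_R(-W,b^*\to a^*)=\rho_0(a)\rho_f^{\rm eq}(b)\,\delta(W-W_0).$$

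Both distributions are normalized and start in equilibrium. They satisfy Eq. (2) and give $\sigma\equiv0$. They violate Eq. (7) whenever $\mathcal D>0$, for example when $\rho_0$ is a uniform state with a small Gaussian admixture. Hence Eq. (7) is not a consequence of the DFT. The same example applies to Eqs. (9) and (11).

### Evolution of the weighted density

Write $z=(x,v)$ and $\nabla=\nabla_v$. The heat released obeys the Itô equation $\dot q=\gamma(|v|^2-d)-\sqrt{2\gamma}\,v\cdot\xi$. For a protocol of duration $\tau$, the first law gives $\sigma=q_\tau+\ln\rho_0(a)-\ln\rho_f^{\rm eq}(b)$.

Fix $0\le s<1$ and define $\psi_t(z)=\langle\delta(z-z_t)e^{-sq_t}\rho_0(a)^{-s}\rangle$. It satisfies the standard tilted equation [19]

$$(\partial_t+\mathcal T)\psi=\gamma\big[\nabla^2\psi+(1-2s)\nabla\cdot(v\psi)+\big(sd-s(1-s)|v|^2\big)\psi\big],$$

with $\mathcal T=v\cdot\nabla_x+f\cdot\nabla$. Put

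$$\varrho=\psi^{1/(1-s)},\qquad S=-\ln\varrho,\qquad u=\nabla S,\qquad w=u-v.$$

Then $\varrho=\rho_0$ at $t=0$, and substitution gives

$$(\partial_t+\mathcal T)\varrho=-\gamma\nabla\cdot(\varrho w)-s\gamma|w|^2\varrho.\tag{S1}$$

Transport and rearrangements conserve $\int\Theta(\varrho)\,\mathrm dz$ for any $\Theta$ with $\Theta(0)=0$. Therefore

$$\frac{\mathrm d}{\mathrm dt}\int\Theta(\varrho)=\gamma\int\varrho\,\big[w\cdot\nabla\Theta'(\varrho)-s|w|^2\Theta'(\varrho)\big].\tag{S2}$$

In particular, $Z=\int\varrho$ obeys $\dot Z=-s\gamma\omega^2$, where $\omega^2=\int\varrho|w|^2$. So $Z\le1$.

*Regularity.* A protocol has finitely many stages. Forces are smooth and globally Lipschitz, and rearrangements must keep $\psi$ below some Gaussian. During driving, $\psi$ is smooth and positive by hypoellipticity, and it remains below a Gaussian by the comparison principle. The energy estimates for powers of $\psi$ then make $\int\varrho^\nu(1+|u|^2+|v|^2)\,\mathrm dz$ locally integrable in time for every $\nu>0$. This justifies the differentiations and integrations by parts below. The final reference state $\rho_f^{\rm eq}=Mn$ may be any Maxwellian state.

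*Continuation.* For $t>\tau$, continue Eq. (S1) with $\mathcal T$ omitted. Then $\varphi=\psi/M^{1-s}$ solves the Ornstein–Uhlenbeck equation $\partial_t\varphi=\gamma(\nabla^2-v\cdot\nabla)\varphi$. At each $x$, its Maxwell average is conserved, and $\varphi$ converges to that average in $L^{1/(1-s)}(M)$. Hence $\varrho_t$ converges in $L^1$ to a nonzero multiple of a Maxwellian state, and $\int\psi_t(\rho_f^{\rm eq})^s$ is constant. Hölder's inequality gives

$$\langle e^{-s\sigma}\rangle=\int\varrho_t^{1-s}(\rho_f^{\rm eq})^s\le Z_t^{1-s}\qquad(t\ge\tau).\tag{S3}$$

For $s=0$, $\varrho$ is the actual density and $\gamma\omega^2$ is the entropy production rate. Thus, for $t\ge\tau$,

$$\langle\sigma\rangle=\Sigma_t+D_{\rm KL}(\varrho_t\|\rho_f^{\rm eq})\ge\Sigma_t,\qquad\Sigma_t=\gamma\int_0^t\omega^2\,\mathrm dt'.\tag{S4}$$

### Condition for reversibility

We first prove the bound in Eq. (7) that involves $\mathcal D$. Take $\chi$ as in Eq. (6), and define

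$$\Theta(\varrho)=\varrho\int_0^\infty e^{-y}\chi(y-\ln\varrho)\,\mathrm dy,\qquad X=\int\Theta(\varrho)\,\mathrm dz.$$

Then $\Theta'(\varrho)=\chi(S)$, $X_0=\langle\chi(Y)\rangle$ and $X\le1$. On any multiple of a Maxwellian state, $X\le0$.

Let $n=\int\varrho\,\mathrm dv$. The Gaussian logarithmic Sobolev inequality [20] gives $D_{\rm KL}(\varrho/Z\,\|\,Mn/Z)\le\omega^2/2Z$. Since $|\Theta'|\le1$, Pinsker's inequality yields

$$X\le\|\varrho-Mn\|_1\le\omega.$$

Integration by parts gives $\int\varrho|v|^2=dZ-\int\varrho\,v\cdot w$. Hence $(\int\varrho|v|^2)^{1/2}\le\sqrt d+\omega$. With $u=v+w$, Eq. (S2) now gives

$$|\dot X|=\gamma\Big|\int\varrho\,[\chi'u\cdot w-s\chi|w|^2]\Big|\le\gamma\omega(3\omega+\sqrt d).$$

While $X>0$, it follows that $X|\dot X|\le(3+\sqrt d)\gamma\omega^2$. Because $X_\infty\le0$, integration shows that for $X_0>0$,

$$\tfrac12X_0^2\le(3+\sqrt d)(1-Z_\infty)/s.$$

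Taking the supremum over $\chi$ gives $Z_\infty\le\exp[-s\mathcal D^2/(6+2\sqrt d)]$. Equation (S3) completes this part of Eq. (7).

Next we identify when $\mathcal D=0$. The laws of $G_{d/2+1}$ plus an independent variable form a convex, weakly closed set. If the law of $Y$ belongs to it, then $\mathcal D=0$. Otherwise, the Hahn–Banach theorem gives a bounded continuous $\chi$ with

$$\langle\chi(Y)\rangle>\sup_y\langle\chi(y+G_{d/2+1})\rangle.$$

Slight smoothing preserves this inequality, since it cannot increase the right side. Shifting and rescaling $\chi$ then shows that $\mathcal D>0$. Finally, dividing by the nonvanishing characteristic function of $G_1$ converts the condition on $Y$ into the condition on $S$ in Eq. (8). The converse part of Eq. (8) is proved in the last section.

### Inequalities on the levels of the surprisal

Let $g(y)=(4\varepsilon)^{-1}\mathrm{sech}^2(y/2\varepsilon)$ with $\varepsilon<1/2$. Set $\phi(y)=\int_0^\infty e^{-t}g(y-t)\,\mathrm dt$, so that $\phi+\phi'=g$. Define four functions of $y$:

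$$P=\int\varrho\,\phi(y-S),\qquad K=\int\varrho\,\phi(y-S)|v|^2,$$
$$A=\int\varrho\,g(y-S)|u|^2,\qquad B=\int\varrho\,g(y-S)|v|^2.$$

Put $\zeta=P'/P$. Then

$$-1<\zeta\le1/\varepsilon,\qquad\int\varrho\,g(y-S)=(1+\zeta)P,\qquad B=K+K'.$$

Up to a shift, $p=P/Z$ is the density of $Y$ for the current state, smoothed by $g$. Below, $h$ and $h_s$ refer to this density. Their initial values tend to those in Eq. (5) as $\varepsilon\to0$, by dominated convergence. No final estimate depends on $\varepsilon$. As $y\to+\infty$, $P$ is bounded below by a multiple of $e^{-y}$. As $y\to-\infty$, it is comparable to $e^{y/\varepsilon}$. With the moment bounds above, this controls all integrals over $y$.

For a vector field $\mathbf e(v)$, integration by parts gives

$$\int\varrho\,g(y-S)\,u\cdot\mathbf e=\int\varrho\,\phi(y-S)\,\nabla\cdot\mathbf e.\tag{S5}$$

The choice $\mathbf e=v$ makes the right side $d\,P$. The Cauchy–Schwarz inequality then gives

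$$AB\ge d^2P^2.\tag{S6}$$

A second choice gives an isoperimetric inequality. Take $\mathbf e=v(3R^2-|v|^2)/2R^3$ for $|v|\le R$, and $\mathbf e=v/|v|$ otherwise. Then $|\mathbf e|\le1$ and

$$\nabla\cdot\mathbf e\ge\frac{3d}{2R}-\frac{(d+2)|v|^2}{2R^3}.$$

Equality holds inside the ball. Outside it, the divergence is $(d-1)/|v|$, and the difference between the two sides increases from zero with $|v|$.

With $R^2=(d+2)K/(d\,P)$, the right side of Eq. (S5) is at least $d\,P/R$. The left side is at most $[A(1+\zeta)P]^{1/2}$. Therefore

$$\Big(1+\frac2d\Big)AK\ge\frac{d^2P^2}{1+\zeta}.\tag{S7}$$

Applying Eq. (S2) to $\Theta=\varrho\,\phi(y+\ln\varrho)$, for which $\Theta'=g(y-S)$, gives

$$\partial_tP=-\gamma\,\partial_y(A-d\,P)-s\gamma(A+B-2d\,P).\tag{S8}$$

We also need the value that $h$ reaches during the continuation. For $\nu\ge0$, the classical inequalities

$$(\ln\Gamma)''(\nu+1)\le\frac1{\nu+1/2},\qquad(\ln\Gamma)'(\nu+1)\ge\ln(\nu+\tfrac12)\tag{S9}$$

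hold. The entropy of $G_{\nu+1}$ equals 1 at $\nu=0$. Its derivative is $1-\nu(\ln\Gamma)''(\nu+1)\ge1/(1+2\nu)$. Adding an independent variable cannot lower an entropy. Since $p\le1$ and $p$ converges pointwise, Fatou's lemma gives

$$\liminf_{t\to\infty}h\ge h(G_{d/2+1})\ge1+\tfrac12\ln(1+d).\tag{S10}$$

### Bound on the generating function

Let $\mu=s/(1+s)$ and $\mathcal N=\int P^{1-\mu}\,\mathrm dy=Z^{1-\mu}e^{\mu h_s}$. Use Eq. (S8), together with

$$\int P^{1-\mu}\zeta=0,\qquad\int P^{-\mu}B=\int P^{-\mu}K(1+\mu\zeta).$$

Since $\mu/s=1-\mu$, the result is

$$\dot{\mathcal N}=-\mu\gamma\int P^{-\mu}\Big[A\big(1+(1-\mu)\zeta\big)+K(1+\mu\zeta)-2d\,P\Big]\mathrm dy.$$

Both coefficients of $A$ and $K$ are positive. The arithmetic–geometric mean inequality and Eq. (S7) give

$$\dot{\mathcal N}\le-2\mu\gamma d\,\mathcal N\left[\frac1{\sqrt{1+2/d}}\int\tilde p\,\sqrt{1+\frac{\mu(1-\mu)\zeta^2}{1+\zeta}}\,\mathrm dy-1\right],\tag{S11}$$

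where $\tilde p=P^{1-\mu}/\mathcal N$ is a probability density.

From $1=\int p\le(\sup p)^\mu e^{\mu h_s}$ we obtain $\sup p\ge e^{-h_s}$, and hence $\sup\tilde p\ge e^{-h_s}$. Let $\zeta_-=\max(-\zeta,0)$. The density $\tilde p$ must fall from its maximum to zero, so

$$(1-\mu)\int\tilde p\,\zeta_-\ge e^{-h_s}.$$

Also $\zeta^2/(1+\zeta)\ge\zeta_-^2$. By Jensen's inequality, the integral in Eq. (S11) is at least $(1+se^{-2h_s})^{1/2}$.

Thus $\mathcal N$ cannot increase while $h_s\le h_*=\frac12\ln(sd/2)$. Suppose that $h_s(0)<h_*$. Since $h_s\ge h$, Eq. (S10) shows that $h_s$ reaches $h_*$ at a finite time. At the first such time,

$$Z^{1-\mu}e^{\mu h_*}\le e^{\mu h_s(0)},\qquad\text{that is,}\qquad Z\le e^{-s[h_*-h_s(0)]}.$$

Because $Z$ never increases, Eq. (S3) proves the remaining part of Eq. (7). If $h_s(0)\ge h_*$, that part already follows from $Z\le1$.

For uniform states, $e^{h_s}=(1+s)^{1+1/s}\le4$. Equation (13) follows from Markov's inequality and $(32/\epsilon)^{\epsilon(1-\epsilon)/2}<2$.

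### Bounds on the mean entropy production

Now set $s=0$, so that $P=p$. Equation (S8) gives $\dot h=-\gamma\int A\zeta$. For $0\le\alpha\le1$,

$$\dot\Sigma-\alpha\dot h=\gamma\Big[\int A(1+\alpha\zeta)\,\mathrm dy+\langle|v|^2\rangle-2d\Big].$$

Both $B$ and $K$ integrate to $\langle|v|^2\rangle$. Combine Eqs. (S6) and (S7) with weights $1-\theta$ and $\theta$, where $0\le\theta\le1$:

$$\Big(1+\frac{2\theta}d\Big)\langle|v|^2\rangle\ge\int\frac{d^2p^2}A\Big(1-\theta+\frac\theta{1+\zeta}\Big)\mathrm dy.$$

Minimizing over $A$ at each $y$ shows that $\dot\Sigma\ge\alpha\dot h$ whenever

$$\int p\,J(\zeta)\,\mathrm dy\ge\sqrt{1+\frac{2\theta}d},\qquad J(\zeta)=\sqrt{(1+\alpha\zeta)\Big(1-\theta+\frac\theta{1+\zeta}\Big)}.\tag{S12}$$

Since $\dot\Sigma\ge0$, any smaller nonnegative $\alpha$ is then allowed too. If an allowed value $\alpha(h)$ depends only on $h$, integration gives $\Sigma_t\ge\int_{h(0)}^{h(t)}\alpha\,\mathrm dh$.

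To check Eq. (S12), we use the optimal logarithmic Sobolev inequality in one dimension, with its known transport proof [21]. Let $C$ be continuous on an interval, with $e^{-C}$ integrable and of finite first moment. Put $C^*(\zeta)=\sup_t[t\zeta-C(t)]$. Then

$$h+\int p\,C^*(\zeta)\ge1+\ln\int e^{-C}.\tag{S13}$$

To see this, let $T$ be the decreasing map that carries $p$ to the normalized density $e^{-C}/\!\int e^{-C}$. Then

$$\ln p=-C(T)+\ln|T'|-\ln\int e^{-C}.$$

Average over $p$, and use $\ln|T'|\le|T'|-1$ and $\int p|T'|=\int p\,\zeta T$. This gives Eq. (S13).

*Proof of Eq. (9).* Put $N=e^{2h-2}$, which exceeds 1, and $\nu=(N-1)/2$. Choose $C(t)=|t|-\nu\ln|t|$ on $t<0$. With $L=-\int p\ln(1+\zeta)$, Eq. (S13) becomes

$$\nu L\ge1-h+\ln\Gamma(\nu+1)-\nu\ln\nu+\nu.$$

Integrating the second inequality in Eq. (S9) from zero gives

$$\ln\Gamma(\nu+1)\ge(\nu+\tfrac12)\ln(\nu+\tfrac12)-\nu+\tfrac12\ln2.$$

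Since $h-1=\frac12\ln(1+2\nu)$, these two inequalities combine to give $e^L\ge1+1/(N-1)$.

For $\theta=1$, $J=[\alpha+(1-\alpha)/(1+\zeta)]^{1/2}$ is convex in $-\ln(1+\zeta)$. Therefore

$$\int pJ\ge\sqrt{\alpha+(1-\alpha)e^L}\ge\sqrt{1+\frac{1-\alpha}{N-1}}.$$

Equation (S12) thus holds with $\alpha=1-2(N-1)/d$ for $N\le1+d/2$. By Eq. (S10), $N$ eventually passes this value. For an initial value $N_0\le1+d/2$, Eq. (S4) gives

$$\langle\sigma\rangle\ge\int_{N_0}^{1+d/2}\Big(1-\frac{2(N-1)}d\Big)\frac{\mathrm dN}{2N}=\frac{d+2}{2d}\,\Lambda\Big(\frac{2N_0}{d+2}\Big).$$

For larger $N_0$, Eq. (9) is just $\langle\sigma\rangle\ge0$.

*Proof of Eq. (11).* Let $c=e^{2h}/(\pi ed)$ and fix $0<\delta<1/4$. For $c\le\delta$, the preceding proof allows $\alpha=1-(2\pi/e)c$.

For $\delta\le c\le1-2\delta$, take $\theta=1-c$ and $\alpha=\theta-\delta$. Direct expansion gives

$$J^2=\Big(1-\frac{\delta\zeta}2\Big)^2+\zeta^2\Big[\frac{\theta(c+\delta)}{1+\zeta}-\frac{\delta^2}4\Big].$$

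The bracket is positive for $-1<\zeta\le2/\delta$, because $\theta(c+\delta)\ge\delta$. Hence $Q(\zeta)=J-1+\delta\zeta/2$ is positive for every $\zeta\ne0$. It diverges at $\zeta=-1$ and grows linearly at infinity. At the origin,

$$Q(0)=Q'(0)=0,\qquad Q''(0)=\theta(c+\delta)-\delta^2/4\ge\theta(c+7\delta/8).$$

Define $H(\zeta)=\max_{|t|\le\eta}(t\zeta-t^2/2)$, which is at most $\min(\zeta^2/2,\eta|\zeta|)$. By compactness of the range of $c$, there is an $\eta>0$, depending only on $\delta$, for which $Q\ge\theta(c+\delta/2)H$.

Apply Eq. (S13) with $C(t)=t^2/(cd)$ on $|t|\le\eta cd/2$. Then $C^*=(cd/2)H$, and

$$cd\int pH\ge1+2\ln\mathrm{erf}\big(\eta\sqrt{cd}/2\big).$$

The right side tends to 1 uniformly for $c\ge\delta$. Since $\int p\zeta=0$, it follows that $\int pJ\ge1+\theta/d$ once $d$ exceeds a threshold depending only on $\delta$. This implies Eq. (S12).

By Stirling's formula, $h(G_{d/2+1})=\frac12\ln(\pi ed)+o(1)$. Equation (S10) therefore shows that, for large $d$, $c$ eventually exceeds $1-2\delta$. For an initial value $c_0\le1$, integrating $\alpha\,\mathrm dh=\alpha\,\mathrm dc/2c$ gives

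$$\langle\sigma\rangle\ge\int_{c_0}^1\frac{1-c}{2c}\,\mathrm dc-O\Big(\delta\ln\frac1\delta\Big)=\frac12\Lambda(c_0)-O\Big(\delta\ln\frac1\delta\Big).$$

The error is uniform in $c_0$. Since $\delta$ is arbitrary, Eq. (11) follows.

### Protocols that approach the bounds

Suppose that two densities have the same surprisal distribution. For each integer $j$, their slices $\{j\varepsilon\le S<(j+1)\varepsilon\}$ have equal finite volumes. Corresponding slices can be mapped onto each other by volume-preserving bijections, up to null sets. One rearrangement therefore takes the first density to within a factor $e^{\pm\varepsilon}$ of the second.

*Converse part of Eq. (8).* Suppose that $S$ is distributed as $G_{d/2}+\frac d2\ln2\pi+S'$, with $S'$ independent. Choose a radially decreasing density $n(x)$ for which $\{-\ln n\le t\}$ has volume $\langle e^{S'}\mathbf 1_{S'\le t}\rangle$. Then $Mn$ has the same surprisal distribution as $\rho_0$. Comparing the volumes of level sets shows that it is also bounded by a Gaussian. Rearrange $\rho_0$ towards $Mn$ and take $-\ln n$ as the final potential. No heat is exchanged, and $|\sigma|\le\varepsilon$ on every trajectory.

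*Upper bounds in Eqs. (10) and (12).* Suppose that the surprisal lies in an interval of length $\ell$. Put $k=d/2$ and $\kappa=|v|^2/2$. Rearrange the state so that it is uniform in a box of volume $V$ and decreasing in $|v|$. Take the box as the final potential. The phase-space volume below kinetic energy $\kappa$ is $\Omega=V(2\pi\kappa)^k/\Gamma(k+1)$. As $\varepsilon\to0$,

$$\sigma=-S+\ln\Omega+\kappa-k\ln\kappa+\ln\Gamma(k+1).$$

We claim that $\langle S-\ln\Omega\rangle=h$. Choose a point uniformly under the graph of the density as a function of $\Omega$. Its height is distributed as $e^{-Y}$. If $\Omega(y)$ is the width of the graph at height $e^{-y}$, then $p(y)=e^{-y}\Omega(y)$. Thus $h=\langle Y\rangle-\langle\ln\Omega(Y)\rangle$. The claim follows from $\langle Y\rangle=\langle S\rangle+1$ and $\langle\ln\Omega(Y)\rangle=\langle\ln\Omega\rangle+1$.

Choose $V$ so that $\langle\kappa\rangle=k$. Let $r=\ln(\Omega_{\max}/\Omega)$, where $\Omega_{\max}$ is the volume of the support. Then

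$$\langle\sigma\rangle=\ln\Gamma(k+1)+k-k\ln k-h+\big[\langle r\rangle+k\ln\langle e^{-r/k}\rangle\big].\tag{S14}$$

For a uniform state, $h=1$ and $r$ is distributed as $G_1$. This gives the upper bound in Eq. (10).

In general, $\mathrm{Prob}(r>t)\le e^{\ell-t}$. The bracket in Eq. (S14) therefore lies between zero and

$$\frac{\langle r^2\rangle}{2k}\le\frac{\ell^2+2\ell+2}d.$$

For $\ell=o(\sqrt d)$, Stirling's formula gives $\langle\sigma\rangle=\frac12\ln(\pi d)-h+o(1)$.

The Gaussian entropy bound gives $e^{2h}\le2\pi e(\ell^2/4+1)$, so the argument of $\Lambda$ in Eq. (11) tends to zero. That lower bound is then also $\frac12\ln(\pi d)-h+o(1)$, which proves Eq. (12).

## References

1. C. Jarzynski, Phys. Rev. Lett. **78**, 2690 (1997).
2. G. E. Crooks, Phys. Rev. E **60**, 2721 (1999).
3. U. Seifert, Phys. Rev. Lett. **95**, 040602 (2005).
4. C. Jarzynski, J. Stat. Phys. **98**, 77 (2000).
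5. P. Maragakis, M. Spichty, and M. Karplus, J. Phys. Chem. B **112**, 6168 (2008).
6. Z. Gong and H. T. Quan, Phys. Rev. E **92**, 012131 (2015).
7. T. M. Hoang, R. Pan, J. Ahn, J. Bang, H. T. Quan, and T. Li, Phys. Rev. Lett. **120**, 080602 (2018); arXiv:1706.09587.
8. H.-H. Hasegawa, J. Ishikawa, K. Takara, and D. J. Driebe, Phys. Lett. A **374**, 1001 (2010).
9. M. Esposito and C. Van den Broeck, EPL **95**, 40004 (2011).
10. J. M. R. Parrondo, J. M. Horowitz, and T. Sagawa, Nat. Phys. **11**, 131 (2015).
11. E. Aurell, K. Gawędzki, C. Mejía-Monasterio, R. Mohayaee, and P. Muratore-Ginanneschi, J. Stat. Phys. **147**, 487 (2012).
12. A. Dechant and S.-i. Sasa, Phys. Rev. E **97**, 062101 (2018).
13. H. Wilming, R. Gallego, and J. Eisert, Phys. Rev. E **93**, 042126 (2016); arXiv:1411.3754.
14. A. Kolchinsky and D. H. Wolpert, Phys. Rev. X **11**, 041024 (2021); see also arXiv:2105.05378.
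15. H. Odajima, R. Honma, A. Dechant, and T. Van Vu, arXiv:2612.38915.
16. B. Kazandjian, E. Pozzoli, and M. Sigalotti, arXiv:2509.24960.
17. P. Boes, N. H. Y. Ng, and H. Wilming, PRX Quantum **3**, 010325 (2022).
18. D. Goc and G. Flamich, "On channel simulation with causal rejection samplers," IEEE International Symposium on Information Theory (2024).
19. J. L. Lebowitz and H. Spohn, J. Stat. Phys. **95**, 333 (1999).
20. L. Gross, Amer. J. Math. **97**, 1061 (1975).
21. I. Gentil, J. Funct. Anal. **202**, 591 (2003); D. Cordero-Erausquin, Arch. Ration. Mech. Anal. **161**, 257 (2002).
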